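# QUANTUM SPIN CHAINS WITH REGULARLY ALTERNATING BONDS AND FIELDS ON A DEFORMABLE LATTICE

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spin-Peierls problem for spin-½ chains with an arbitrary unit cell, allowing all static distortions. For the antiferromagnetic $XYZ$ chain of period $p$ in zero field, which includes the $XY$ and Heisenberg chains, we prove that the optimal distortion has period $\mathrm{lcm}(2,p)$. This holds at every temperature and for general elastic energies, with a quadratic lower bound on the cost of any other pattern. The thermodynamics of the deformable $XY$ chain thereby reduces to minimizing an explicit function of finitely many variables. A harmonic $XX$ chain of odd period always doubles its cell in the ground state and acquires a plateau at zero magnetization. The transverse Ising chain never enlarges its cell.

&nbsp;

A spin chain whose couplings depend on the positions of the atoms can lower its energy by distorting the lattice. Pincus [1] showed this for the uniform $XX$ chain [2]. Superlattices and many chain compounds, however, have several inequivalent bonds before any distortion occurs. Derzhko [3] obtained the thermodynamics of rigid $XX$ and transverse Ising chains of any period by continued fractions, and found that dimerization is favourable in the first chain and not in the second (see also [4]). Such comparisons of trial patterns cannot exclude a longer or nonperiodic distortion.

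All distortions have been controlled for uniform backgrounds. Kennedy and Lieb [5] treated the harmonic free-fermion ring, and Gontier, Kouande and Séré [6] extended this to positive temperature. Lieb and Nachtergaele [7] treated Heisenberg rings, and Hubbard rings with optimal flux, for general elastic energies. In each case the minimum is attained at period two. The reflection positivity method of [7] extends to a larger cell only if the cell has a mirror plane through a bond, and a generic cell of three or more bonds has none. Here we replace reflections by a correlation inequality and treat every cell. We then apply the result to the $XX$ and transverse Ising chains.

Take $N+1$ spins ½ with the Hamiltonian
$$H=2\sum_{n=1}^{N}I_n\left(\gamma_n^xs_n^xs_{n+1}^x+\gamma_n^ys_n^ys_{n+1}^y+\gamma_n^zs_n^zs_{n+1}^z\right).\tag{1}$$
The fixed numbers $\gamma_n^a$ are nonnegative, with $\gamma_n^x>0$ for even $n$ and $\gamma_n^y>0$ for odd $n$. Rotating all spins to the right of a bond by $\pi$ reverses two of its couplings, so any signs with $\gamma_n^x\gamma_n^y\gamma_n^z\ge0$ are covered too.

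The strength $I_n$ ranges over a compact interval $\mathcal K_n\subset(0,\infty)$, which is a single point for a rigid bond. It costs a continuous elastic energy $W_n(I_n)$. The data $\gamma_n^a,\mathcal K_n,W_n$ have period $p$, but the configuration $I=(I_n)$ is arbitrary. We minimize
$$\Phi_N(I)=F_N(I)+\sum_{n=1}^NW_n(I_n),\qquad F_N=-\frac1\beta\ln\mathrm{tr}\,e^{-\beta H},\tag{2}$$
where $\mathrm{tr}\,1=1$. Throughout, $\beta_0\le\beta\le\infty$ with an arbitrary fixed $\beta_0>0$. For $\beta=\infty$, $F_N$ is the ground-state energy.

Removing a bond changes $F_N$ by at most the norm of its term. Cutting the chain, or closing it into a ring, therefore changes $\Phi_N$ by a bounded amount. Hence every periodic $I$ has a free energy per bond $f(I)$. Moreover, $|\Phi_N-Nf|$ is bounded, uniformly in $I$, whenever $N$ is a common period of $I$ and the background.

Put $q=\mathrm{lcm}(2,p)$. Let $f_*$ be the minimum of $f$ over $q$-periodic configurations, and let $\mathcal M$ be the set where it is attained. Our main result is the following.

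*There are constants $c>0$ and $C$, independent of $N$ and $\beta$, such that every configuration satisfies*
$$\Phi_N(I)\ \ge\ Nf_*+c\sum_{n=1}^{N-q}\left(I_{n+q}-I_n\right)^2-C.\tag{3}$$

Since $\min\Phi_N\le Nf_*+\text{const}$, the exact free energy per bond of the deformable chain is $f_*$. Every periodic configuration that attains it is $q$-periodic. For a minimizer on a finite chain or ring, the sum in (3) stays bounded as $N\to\infty$.

We shall deduce (3) from the inequality
$$(-1)^{n+m}\frac{\partial^2F_N}{\partial I_n\,\partial I_m}\le-c_{|n-m|}<0\qquad(n\ne m,\ \beta<\infty),\tag{4}$$
where $c_1,c_2,\dots$ do not depend on $N$, $\beta$ or $I$. Its proof uses Ginibre's duplication of the system [8]. Non-strict inequalities of this kind are known for Hamiltonians built from two families of commuting terms [9]. The even and odd bonds of (1) form such families, as in the Ashkin–Teller mapping [10]. For the Heisenberg chain the sign is also related to the FKG property used in [11]. The additional point needed here is strictness, uniformly in length and temperature.

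Write $H=-\sum_gK_gg$, where $g$ runs over the operators $g_n^a=-4s_n^as_{n+1}^a$ and $K_g=I_n\gamma_n^a/2$. We may assume that $N$ is even, since a bond with zero couplings can be appended. On each bond the operators $1,g_n^x,g_n^y,g_n^z$ form a commutative group, because $g_n^xg_n^y=g_n^z$. Operators on bonds of equal parity commute.

Call $P=EO$ a *string* if $E$ is a product of $g$'s on even bonds and $O$ is a product of $g$'s on odd bonds. Unless $E=O=1$, the string acts as a Pauli matrix on the left spin of its leftmost bond, so $\mathrm{tr}P=0$. The $4^N$ strings are thus an orthonormal basis of an algebra, with scalar product $\mathrm{tr}(P^\dagger P')$.

Only the string $1$ commutes with all $g$. Indeed, any other such string would carry the same Pauli matrix on all $N+1$ sites. As $N+1$ is odd, it would anticommute with one of the products $\prod_n2s_n^a$, whereas these products commute with every $g$. Each string other than $1$ therefore anticommutes with exactly half of all strings, and $\sum_PP^\dagger AP=4^N\,\mathrm{tr}A$ for every $A$ in the algebra.

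Let $L_A$ and $R_A$ denote left and right multiplication by $A$, and let Tr be the trace over the algebra. The last identity gives $\mathrm{Tr}(L_AR_B)=4^N\,\mathrm{tr}A\;\mathrm{tr}B$. With $Z(K)=\mathrm{tr}\,e^{-\beta H}$ we obtain
$$4^NZ(K+\epsilon)Z(K-\epsilon)=\mathrm{Tr}\exp\Big(\beta\sum_g\big[K_g(L_g+R_g)+\epsilon_g(L_g-R_g)\big]\Big).\tag{5}$$

A *$g$-step* replaces $EO$ by $(gE)O$ if $g$ lies on an even bond, and by $E(Og)$ if it lies on an odd bond. We call the step *regular* if $g$ commutes with the current string, and *irregular* otherwise. The operator $L_g+R_g$ performs regular $g$-steps with amplitude $2$. The operator $L_g-R_g$ performs irregular ones with amplitude $2(-1)^n$, where $n$ is the bond of $g$.

Expanding the exponential in time-ordered integrals turns (5) into a sum over closed histories. A history consists of an initial string and finitely many steps at times $\tau\in[0,\beta]$ that lead back to it. A regular step has weight $2K_g\,d\tau$, and an irregular step has weight $2(-1)^n\epsilon_g\,d\tau$.

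At $\epsilon=0$, division by $4^NZ^2$ gives a probability measure on regular histories. The mean number of $g$-steps in a time interval of length $\delta$ is $2\delta K_g\langle g\rangle\le2\delta K_g$, where $\langle\cdot\rangle$ is the thermal average. In particular $K_g\langle g\rangle\ge0$.

Now differentiate (5) in $\epsilon_g$ and $\epsilon_{g'}$ at $\epsilon=0$, with $g$ and $g'$ on different bonds $n$ and $m$. The left side gives $4^N\cdot2Z^2\,\partial^2\ln Z/\partial K_g\partial K_{g'}$. Hence
$$(-1)^{n+m}\frac{\partial^2F_N}{\partial K_g\,\partial K_{g'}}=-\frac{w_{gg'}}{2\beta}\le0.\tag{6}$$
Here $w_{gg'}$ is the total weight, divided by $4^NZ^2$, of histories with exactly two irregular steps, one by $g$ and one by $g'$, each weighted by $2\,d\tau$.

To make (6) strict, put $g_j=g_j^x$ for even $j$ and $g_j=g_j^y$ for odd $j$. Consecutive $g_j$ anticommute and all other pairs commute. Let $K_->0$ be the smallest possible value of any $K_{g_j}$. Let $K_+$ be the largest possible sum of the three $K_g$ on one bond. For $n<m$ set
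$$\ell=m-n+1,\qquad\delta=\min\left\{\beta_0,\ \frac{2^{-\ell-2}}{(\ell+2)K_+}\right\}.$$

The projector onto strings that commute with all of $g_n,\dots,g_m$ is
$$\prod_{j=n}^m\frac{1+L_{g_j}R_{g_j}}2=2^{-\ell}\sum_GL_GR_{G^\dagger},$$
where $G$ runs over the ordered products of subsets of these operators. The probability of such a string at a given time is therefore $2^{-\ell}\sum_G|\langle G\rangle|^2\ge2^{-\ell}$. The probability of a step on the bonds $n-1,\dots,m+1$ during the next time interval $\delta$ is at most $2\delta(\ell+2)K_+\le2^{-\ell-1}$. So with probability at least $2^{-\ell-1}$, the string commutes with $g_n,\dots,g_m$ and no such step occurs in this time window.

In each such history we insert $2\ell$ steps into the window, at arbitrary increasing times. They come in four rounds: all $g_j$ with odd $j\in[n,m]$, then all with even $j\in[n,m]$, then the odd ones again, then the even ones again.

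The first round is regular. In the second and third rounds, $g_j$ meets each of its neighbours in $[n,m]$ exactly once as a new factor of the string. It is therefore irregular precisely when $j$ is $n$ or $m$. In the fourth round the odd factors have cancelled, so all steps are regular. Every $g_j$ is used twice, so the history remains closed. The original steps in the window commute with the inserted operators, so neither set affects the regularity of the other.

The new history thus contributes to $w_{g_ng_m}$. Integration over the inserted times multiplies the weight by at least $4(2K_-)^{2\ell-2}\delta^{2\ell}/(2\ell)!$. The original history is recovered by erasing the steps on the bonds $n,\dots,m$ in the window that contains the irregular steps, so nothing is counted twice. There are at least $\beta/2\delta$ disjoint windows, and we obtain
$$\frac{w_{g_ng_m}}{2\beta}\ge\frac{(2K_-)^{2\ell-2}\,\delta^{2\ell-1}}{2^{\ell+1}\,(2\ell)!}.\tag{7}$$
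The left side of (4) is a sum of the quantities (6) with coefficients $\gamma_n^a\gamma_m^b/4\ge0$. The coefficient of the pair $g_n,g_m$ is bounded below by a positive constant. This proves (4).

We now derive (3). Order the configurations componentwise in the staggered variables $x_n=(-1)^nI_n$, and write $\vee$ and $\wedge$ for the corresponding maximum and minimum. Given $I$ and $I'$, let $a$ and $b$ be the positive and negative parts of $x-x'$, so that $a_nb_n=0$. Integrating (4) over the rectangle $x\wedge x'+ua+vb$, $0\le u,v\le1$, gives
$$\Phi_N(I)+\Phi_N(I')-\Phi_N(I\vee I')-\Phi_N(I\wedge I')\ge\sum_{n\ne m}c_{|n-m|}\,a_nb_m.\tag{8}$$
The elastic terms cancel bond by bond. By taking the limit, (8) also holds for $\beta=\infty$.

Set $c=c_q/2$ and
$$\tilde\Phi_N=\Phi_N-c\sum_{n=1}^{N-q}(I_{n+q}-I_n)^2 .$$
The subtraction raises the mixed derivative in $x_n$ and $x_{n+q}$ by $c_q$ and leaves the other mixed derivatives unchanged. Hence $\tilde\Phi_N$ satisfies (8) with zero on the right; that is, it is submodular.

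Let $N$ be a multiple of $q$, and let $\tilde f$ be the corresponding value per bond of an $N$-periodic configuration. This function is continuous, submodular, and invariant under the shift $S$ by $q$ bonds. We use the standard fact that the minimizers of a submodular function are closed under $\vee$ [12]. If $I$ minimizes $\tilde f$, then so does
$$I\vee SI\vee\dots\vee S^{N/q-1}I.$$
This configuration is $q$-periodic, so the subtracted term vanishes on it. Thus $\min\tilde f=f_*$.

Repeating an arbitrary configuration periodically and using the cutting estimate, we get $\tilde\Phi_N\ge N\tilde f-C\ge Nf_*-C$. For other $N$ we discard fewer than $q$ bonds. This proves (3).

Three further properties follow. First, apply (8) to two elements of $\mathcal M$, divide by $N$ and let $N\to\infty$. The left side becomes nonpositive, so $a=0$ or $b=0$. Thus *$\mathcal M$ is totally ordered*. For odd $p$, comparing a minimizer with its shift by $p$ shows that $(-1)^n(I_{n+p}-I_n)$ never changes sign.

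Second, divide the chain into cells of $q$ bonds, and identify each cell with the $q$-periodic configuration it generates. Define the excess
$$X=\Phi_N(I)-Nf_*+C+1\ge1.$$
*For every open neighbourhood $U$ of $\mathcal M$, the number of cells outside $U$ is $O(X)$, uniformly in $N$ and $I$.* In a minimizer, therefore, all but a bounded number of cells are close to $\mathcal M$.

To prove this, choose $\rho>0$ such that $f\ge f_*+2\rho$ outside $U$. Choose $\eta>0$ such that changing every $I_n$ by at most $\eta$ changes $\Phi_N$ by at most $\rho$ per bond. Group the cells into blocks of $L$, and consider a block containing a cell outside $U$.

If some coupling in the block differs by more than $\eta$ from its counterpart in that cell, the block contributes at least $\eta^2/L$ to the sum in (3). There are $O(X)$ such blocks. Otherwise the block on its own has free energy at least $Lq(f_*+\rho)-C$; we take $C$ large enough to bound all cutting errors. Suppose there are $r$ blocks of this second kind. Cutting them out and applying (3) to the remaining pieces gives
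$$\Phi_N-Nf_*\ge r(Lq\rho-4C)-C.$$
Taking $Lq\rho\ge4C+1$ yields $r\le X$, which proves the claim.

Third, the conclusions hold at fixed total length. Let the bond lengths be continuous functions $l_n(I_n)$ of period $p$, and let $N$ be a multiple of $q$. Prescribe a mean length $\bar l$ strictly between its extreme values. Add the pressure term $\Pi\,l_n$ to $W_n$, and choose $\Pi$ to maximize the concave function $f_*(\Pi)-\Pi\bar l$. The one-sided derivatives at the maximum show that $\mathcal M$ contains elements with mean lengths $\le\bar l$ and $\ge\bar l$. Deform one into the other continuously, one bond at a time. At some stage the constraint is met by a configuration with at most one domain wall. Constrained minimizers thus have bounded $X$. The constraint can separate the chain into $q$-periodic phases, but cannot produce a longer period.

For the $XY$ chain, $\gamma_n^z=0$, the function $f$ is explicit. The Hamiltonian splits into two independent subchains [3,4]. One is $-\frac12\sum_nt_ng_n$, with $t_n=I_n\gamma_n^x$ for even $n$ and $t_n=I_n\gamma_n^y$ for odd $n$. The other is obtained by exchanging $x$ and $y$. The fermion energies $\Lambda_k$ of a subchain are the positive eigenvalues of the tridiagonal matrix with zero diagonal and off-diagonal entries $t_n$ [2].

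The product $\omega^{N+1}\prod_k(1+\Lambda_k^2/\omega^2)$ is the continuant $d_{N+1}$ defined by
$$d_{n+1}=\omega d_n+t_n^2d_{n-1},\qquad d_0=1,\quad d_1=\omega.$$
As in [3], for periodic couplings the associated continued fraction is found from a quadratic equation. The growth factor of $d_n$ per cell is
$$\lambda=\frac{D+\sqrt{D^2-4A^2B^2}}2,\qquad D(\omega)=\operatorname{trace}\left[\begin{pmatrix}\omega&t_q^2\\1&0\end{pmatrix}\cdots\begin{pmatrix}\omega&t_1^2\\1&0\end{pmatrix}\right],\tag{9}$$
where $A=t_2t_4\cdots t_q$ and $B=t_1t_3\cdots t_{q-1}$. The polynomial $D$ is even and monic, has nonnegative coefficients, and satisfies $D(0)=A^2+B^2$.

By the product formula for $\cosh(\beta\Lambda_k/2)$, each subchain contributes to $f$ the amount
$$-\frac1{\beta q}\sum_{j\ge0}\ln\frac{\lambda(\omega_j)}{\omega_j^q}\ \xrightarrow[\beta\to\infty]{}\ -\frac1{2\pi q}\int_0^\infty\ln\frac{\lambda(\omega)}{\omega^q}\,d\omega,\qquad\omega_j=\frac{(2j+1)\pi}\beta.\tag{10}$$
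By (3), adding the elastic energy and minimizing over $I_1,\dots,I_q$ gives the exact free energy of the deformable chain. For example, if $p=1$ then $D=\omega^2+t_1^2+t_2^2$. For the undistorted $XX$ chain, (10) then gives the familiar ground-state energy $-2I/\pi$.

Consider now $\beta=\infty$ and harmonic bonds,
$$W_n=\tfrac12\alpha_n(I_n-I_n^0)^2,\qquad\alpha_n>0,\quad I_n^0>0.$$
Since $-\frac12\sum_a\gamma_n^a\le\partial F_N/\partial I_n\le0$ for all finite $\beta$, every minimizer satisfies
$$I_n^0\le I_n\le I_n^0+\sum_a\gamma_n^a/2\alpha_n.$$
We choose $\mathcal K_n$ to contain this range in its interior, so the restriction to $\mathcal K_n$ has no effect.

*If at least one bond per cell of the $XY$ chain is harmonic, no element of $\mathcal M$ has $A=B>0$ in either subchain.*

For the proof, multiply that bond and its translates by $e^z$. Suppose that $AB>0$ in a subchain, and write $\lambda=AB\,e^\theta$. Because $D$ is affine in each $t_n^2$,
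$$y\equiv2\cosh\theta=\frac D{AB}=ue^z+ve^{-z}.$$
Here $u(\omega)$ and $v(\omega)$ are nondecreasing in $\omega$. At $\omega=0$ they equal the unperturbed ratios $A/B$ and $B/A$, in some order. Hence $uv\ge1$, and for $\omega>0$
$$\frac{\partial^2\theta}{\partial z^2}=\coth\theta\;\frac{4(uv-1)}{y^2-4}\ge0.\tag{11}$$
Since $\ln AB$ is linear in $z$, the energy (10) of each subchain is concave in $z$. By continuity this remains true when $AB=0$.

If $A=B>0$, then $u,v\ge1$, so $uv-1\ge y-2$ at $z=0$. The expression (11) is then at least $4\coth\theta/(y+2)$. This is not integrable at $\omega=0$, because $y=2+O(\omega^2)$ and hence $\theta=O(\omega)$. By Fatou's lemma, the symmetric second difference of (10) in $z$, divided by $z^2$, tends to $-\infty$. The second difference of the elastic energy is $O(z^2)$. The configuration is therefore not a minimizer, as claimed.

We first apply this to harmonic $XX$ and anisotropic $XY$ chains. For even $p$, (3) excludes any enlargement of the cell. For odd $p$ and any $p$-periodic configuration, the two subchains have
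$$\frac AB=\Big(\prod_{n=1}^p\frac{\gamma_n^x}{\gamma_n^y}\Big)^{\pm1}.$$
Consequently, *for odd $p$ the ground state doubles the cell at every stiffness if and only if $\prod_{n=1}^p\gamma_n^x=\prod_{n=1}^p\gamma_n^y$.*

Sufficiency follows from the preceding statement. Conversely, suppose the products differ. Near $I^0$ we have $D^2-4A^2B^2\ge(A^2-B^2)^2>0$, so the integral in (10) has bounded second derivatives in the couplings there. When all $\alpha_n$ are large, the minimizers lie in a convex neighbourhood of $I^0$ on which $f$ is strictly convex. The minimizer is then unique, and hence invariant under the shift by $p$.

For example, an $XX$ chain with three different bonds and three different springs always forms a cell of six bonds. The doubling persists at low temperature, since $f$ converges uniformly as $\beta\to\infty$.

Next we add a uniform field $\Omega\sum_ns_n^z$ to the harmonic $XX$ chain, $\gamma_n^x=\gamma_n^y=1$. *For every period and every stiffness, the ground state has a plateau at zero magnetization, with all distortions allowed.*

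Let $E_k$ be the eigenvalues of the one-particle matrix at zero field. They are symmetric about zero, so the spin energy in the field is $-\frac12\sum_k\max(|\Omega|,|E_k|)$. Let $\nu$ count the eigenvalues with $|E_k|<\Delta$. For $|\Omega|<\Delta$, the total energy $\Phi_N^\Omega$ satisfies
$$0\le\Phi_N-\Phi_N^\Omega\le\tfrac12|\Omega|\,\nu.\tag{12}$$
We claim that $\nu\le C'X$ for suitable constants $\Delta>0$ and $C'$.

Put $\mu=\ln(A/B)$ for each cell. It does not vanish on the compact set $\mathcal M$, so $U=\{|\mu|>\mu_0\}$ is a neighbourhood of $\mathcal M$ for some $\mu_0>0$. Only $O(X)$ cells lie outside $U$. Two adjacent cells in $U$ with opposite signs of $\mu$ contribute a fixed positive amount to the sum in (3), so there are only $O(X)$ such pairs. Deleting $O(X)$ sites therefore leaves disconnected pieces, each having $\mu>\mu_0$ throughout or $\mu<-\mu_0$ throughout. We can arrange that each piece begins and ends with a bond of the stronger parity.

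On such a piece the one-particle matrix joins the two sublattices through a square bidiagonal block. Each nonzero entry of its inverse is, up to sign, the product of the weaker-parity couplings between two sites divided by the product of the stronger-parity couplings between them. These entries decay exponentially with distance, at a rate fixed by $\mu_0$. The inverse thus has norm at most $1/\Delta$, with $\Delta$ independent of the piece. By interlacing, restoring one deleted site adds at most one eigenvalue to $(-\Delta,\Delta)$. The claim follows.

For $|\Omega|<\min(\Delta,1/C')$, (12) now gives
$$\Phi_N^\Omega-Nf_*\ge\tfrac12X-C-1,$$
while $\min\Phi_N^\Omega\le Nf_*+\text{const}$. The energy per bond is therefore $f_*$ throughout this range of fields, and the magnetization per site vanishes. The minimizers still have bounded $X$, and so keep the structure described above. For odd $p$ this plateau is created by the distortion, because the rigid chain can have plateaus only at the magnetizations $j/p-\frac12$ with integer $j$.

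Finally we turn to the transverse Ising chain
$$H=\sum_n\Omega_ns_n^z+2\sum_nJ_ns_n^xs_{n+1}^x,$$
with nonzero fields and deformable bonds $J_n>0$ on a background of period $p$. The operators $2s_1^z,\ 4s_1^xs_2^x,\ 2s_2^z,\dots$ square to one and have the same commutation relations as $g_1,g_2,g_3,\dots$. In both sequences every nontrivial product is traceless, so the normalized partition functions agree and do not depend on the signs of the couplings.

The Ising chain is thus the case of (1) with $I_{2n-1}=|\Omega_n|$, $I_{2n}=J_n$ and $\gamma_{2n-1}^y=\gamma_{2n}^x=1$, all other $\gamma$'s being zero. Its period $2p$ is even, so $q=2p$. By (3), *the transverse Ising chain never enlarges its cell, at any temperature and for any elastic energy of the class (2).* This extends the dimerization test of [3] to all periods and all distortions.

For harmonic bonds, no ground state satisfies
$$J_1\cdots J_p=|\Omega_1\cdots\Omega_p|,$$
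which is the condition for the singularities of the susceptibility found in [3]. Let the fields vary along a path on which none of them vanishes. The points of the path with a ground state on a given side of this condition form a closed set, and the two sets cover the path. If both are nonempty they intersect, so ground states on opposite sides coexist. The passage between the two phases is therefore of first order, by the mechanism of Larkin and Pikin [13]. A continuous transition was reported for a uniformly strained chain in [14]; for the model defined here it is excluded at every finite stiffness.

In summary, the optimal static distortion of a regularly alternating chain (1) at most doubles an odd period and preserves an even one. For the zero-field $XY$ chain and the transverse Ising chain this gives the exact thermodynamics on a deformable lattice, through (9) and (10). For odd $p$ and $\gamma_n^z>0$ we have shown that the period is $p$ or $2p$, but not which of the two occurs. The $XX$ chain beyond its zero-magnetization plateau and the general anisotropic chain in a field are not covered by our argument.
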